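\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Smoothable Algebras and Reduction Modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite commutative algebra over a field is called smoothable if it is a flat
limit of \'etale algebras. The reduction modulo $p$ of a subring of finite index
in $\Z^d$ is such a limit in mixed characteristic. We show, for every prime $p$,
that it need not be one in characteristic $p$. Hence the smoothable component of
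the Hilbert scheme of points does not commute with reduction modulo $p$, even as
a set, and reduction does not preserve minimal border rank. The proof uses $p$
as a homogenizing variable, and then shows that a Jacobi condition prevents any
parameter of characteristic $p$ from taking its place.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the finite commutative algebras that arise as limits of
finite sets of points. Such algebras are called smoothable. For instance
$K[x]/(x^d)$ is a limit of $d$ points on a line. Arithmetic supplies limits of a
second kind. If $\cO$ is a subring of finite index in $\Z^d$, or an order in a
number field of degree $d$, then $\cO$ describes $d$ distinct points in
characteristic zero, and $\cO/p\cO$ is their limit at the prime $p$. Must
$\cO/p\cO$ also be a limit of distinct points in characteristic $p$?

This is the base change problem for the main component of the Hilbert scheme.
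Let $\cS^d_n$ be the closure of the locus of \'etale subschemes in
$\mathrm{Hilb}^d(\mathbb A^n_\Z)$, the good component of Ekedahl and Skjelnes
\cite{ES}. Its fiber over $\overline\F_p$ has pure dimension $nd$ and contains
the smoothable component of $\mathrm{Hilb}^d(\mathbb A^n_{\overline\F_p})$. The
problem is whether it contains anything else.

The smoothable component does commute with field extensions \cite{BJ}, and for
fixed $n$ and $d$ the fiber is irreducible for all but finitely many $p$, by
constructibility. It is irreducible for $n\le 2$ by Fogarty \cite{F}, and for
$d\le 8$ and $p\ge5$ by the classification of Cartwright, Erman, Velasco and
Viray \cite{CEVV}. Donald and Flanigan \cite{DF} showed that $\cO/p\cO$ is
smoothable when $\cO$ is the group ring of a finite abelian group.

In the other direction, Iarrobino \cite{I} found nonsmoothable algebras in
families of dimension greater than $nd$, Iarrobino and Emsalem \cite{IE} found
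algebras whose tangent space has dimension less than $nd$, and Jelisiejew
\cite{J2} found algebras that do not lift to characteristic zero. Each of these
arguments shows that a point lies outside $\cS^d_n$ altogether. The same is true
of any test by equations with integer coefficients that hold on the smoothable
locus in characteristic zero. So these methods do not separate the two kinds of
limit, and to our knowledge the problem has remained open. We show that the two
kinds differ at every prime.

All algebras below are commutative with identity, and $K$ is an algebraically
closed field of characteristic $p>0$.

\begin{defn}
A {\it deformation} of a finite dimensional $K$-algebra $A$ is a
$K[[z]]$-algebra $B$, free of finite rank, with $B/zB\cong A$. We call $A$
{\it smoothable} if it has a deformation for which $B[z^{-1}]$ is \'etale over
$K((z))$. An $\F_p$-algebra is smoothable if its extension to $\overline\F_p$ is.
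\end{defn}

\begin{thm}\label{main}
For every prime $p$ there are an integer $d_0$ with $1<d_0\le135p^{48}$ and a
subring $\cO\subset\Z^{d_0}$ of $p$-power index such that $\cO/p\cO$ is not
smoothable. In fact the geometric generic fiber of every deformation of
$K\otimes\cO$ is a local algebra.
\end{thm}

\begin{thm}\label{hilb}
With $p$ and $d_0$ as above, there is an $n_0$ such that for all $n\ge n_0$ and
all $d$ the fiber of $\cS^d_n$ over $\overline\F_p$ has at least
$1+\lfloor d/d_0\rfloor$ irreducible components.
\end{thm}

Our approach comes from the work of Cassidy and Shelton \cite{CS} on
PBW-deformations. They homogenize the deformed relations of a graded algebra
with a central variable $z$, identify flatness with the regularity of $z$, and
express regularity as a Jacobi condition on the syzygies among the relations.
We will homogenize with $z=p$. The graded algebra we start from is built on a
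configuration that exists only in characteristic $p$, so to make $p$ regular we
add cubic terms to some of its quadratic relations. These terms survive modulo
$p$. They then enter the Jacobi condition for a deformation over $K[[z]]$, and
there they cannot be cancelled.

Let $V=\F_p^{14}$. By a {\it plane} we mean a two dimensional subspace of $V$.
Take two copies of the set of planes and form the complete bipartite graph on
them. Each vertex $a$ has one of two {\it colors} and an associated plane $W_a$,
and the edges are the pairs of vertices of different colors. For an edge
$e=\{a,b\}$ put $W_e=W_{ab}=W_a+W_b$. Let $P$ be the polynomial ring over the
symmetric algebra of $V$ with one variable $x_a$ for each vertex. Let
$I\subset P$ be generated by the quadrics
\begin{equation}\label{rels}
ww'\ \ (w,w'\in V),\qquad x_ax_c\ \ (a,c\text{ of the same color}),\qquad
x_aw\ \ (w\in W_a),
\end{equation}
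where $a=c$ is allowed. Writing $x_e=x_ax_b$, the graded algebra $G=P/I$ has
$$G_2=\bigoplus_a x_a(V/W_a)\oplus\bigoplus_e\F_px_e,\qquad
G_3=\bigoplus_e x_e(V/W_e),\qquad G_4=0.$$

Now let $\alpha$ be a family of linear maps $\alpha_{ab}:W_a\to V$, one for each
ordered pair of adjacent vertices. We define $A_\alpha$ by keeping the first two
kinds of relation in \eqref{rels} and replacing the third kind by
\begin{equation}\label{tail}
x_aw+\sum_{b}x_ax_b\,\alpha_{ab}(w)\qquad(w\in W_a).
\end{equation}
The sum is over the vertices adjacent to $a$. Put $\Lambda=\Z_{(p)}$.

\begin{defn}
The family $\alpha$ is {\it admissible} if each plane $W$ lifts to a rank two
direct summand $\tilde W$ of $\Lambda^{14}$, and each $\alpha_{ab}$ lifts to a
linear map $\tilde\alpha_{ab}:\tilde W_a\to\Lambda^{14}$, so that for every edge
$$\mathrm{rank}\big((1+p\tilde\alpha_{ab})\tilde W_a+
(1+p\tilde\alpha_{ba})\tilde W_b\big)\le\dim W_{ab}.$$
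\end{defn}

\begin{thm}\label{lift}
If $\alpha$ is admissible, then $A_\alpha\cong\cO/p\cO$ for a subring $\cO$ of
$p$-power index in $\Z^{d_0}$, where $d_0=\dim G$.
\end{thm}

Put $E=K\otimes V$. We use the same symbol for a subspace of $V$ and its span in
$E$, and we call the elements of $V\subset E$ {\it rational}.

\begin{defn}
The {\it Jacobi condition} for $\alpha$ is the following linear system in
scalars $t_a\in K$ and linear maps $\delta_a:W_a\to E/W_a$. For each edge
$\{a,b\}$ and each $w\in W_a\cap W_b$,
\begin{equation}\label{jac}
\delta_a(w)-\delta_b(w)\equiv t_b\,\alpha_{ab}(w)-t_a\,\alpha_{ba}(w)
\pmod{W_{ab}}.
\end{equation}
A solution is {\it trivial} if all $t_a$ are zero and all $\delta_a$ are induced
by a single endomorphism of $E$.
\end{defn}

\begin{thm}\label{local}
Suppose the Jacobi condition for $\alpha$ has only trivial solutions. Then every
deformation of $K\otimes A_\alpha$ has the form $K[[z]]\oplus N$ for an ideal
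$N$ with $N^4=0$.
\end{thm}

Theorems \ref{lift} and \ref{local} are proved in sections 2 and 3. In section 4
we find an admissible family whose Jacobi condition has only trivial solutions,
and deduce Theorems \ref{main} and \ref{hilb}. Section 5 gives examples involving
number fields and tensors. We have not tried to make $d_0$ small.

Two further ingredients are borrowed. The use of syzygies to confine all
deformations of an algebra to a single point goes back to \cite{IE}, and was
developed by Jelisiejew \cite{J1} under the name of trivial negative tangents.
The failure of projective geometry over $\F_p$ to lift modulo $p^2$ is
classical. Incidence configurations have been used to produce arithmetic
pathologies by Vakil \cite{V}, Erman \cite{E}, and Achinger and Zdanowicz
\cite{AZ}, among others.

\section{Proof of Theorem \ref{lift}}

We first compare $A_\alpha$ with $G$. For a quadric $q\in I_2$ write $q+\tau(q)$
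for the corresponding relation of $A_\alpha$. Thus $\tau$ is linear, it vanishes
on the first two kinds of relation, and $\tau(x_aw)$ is the sum in \eqref{tail}.
Choose a basis of $V$ and bases of complements to each $W_a$ and each $W_e$.
These give a homogeneous basis of $G$ consisting of elements
$1,\ w,\ x_a,\ x_aw,\ x_e,\ x_ew$ of $P$, which we call {\it standard monomials}.

\begin{lemma}\label{basis}
The ideal of $A_\alpha$ is spanned by $I_{\ge3}$ and the elements $q+\tau(q)$.
In particular the standard monomials form a basis of $A_\alpha$.
\end{lemma}

\begin{proof}
A monomial of degree four has two factors from $V$ or two factors $x_a$ of the
same color, so it vanishes in $A_\alpha$. Modulo such monomials, the product of
$q+\tau(q)$ with a linear form $v$ is $vq$. Both statements follow.
\end{proof}

We use this basis to identify $A_\alpha$ with $G$ as vector spaces. The product
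in $A_\alpha$ of elements of degrees $i$ and $j$ is then their product in $G$
plus terms of degree greater than $i+j$.

\begin{proof}[Proof of Theorem \ref{lift}]
Let $D$ be the $\Lambda$-algebra generated by the module $\Lambda^{14}$ and the
$x_a$, with relations
$$ww',\qquad x_a^2-px_a,\qquad x_ax_c,\qquad
x_a\Big(u+\sum_bx_b\,\tilde\alpha_{ab}(u)\Big).$$
Here $w,w'\in\Lambda^{14}$, the vertices $a\ne c$ have the same color, and
$u\in\tilde W_a$. Then $D$ is a finite $\Lambda$-module and $D/pD=A_\alpha$.

Over $\Q$ the relations among the $x_a$ define a reduced set of points. There is
one point for each set $\sigma$ that is empty, a single vertex, or an edge. At
this point $x_a=p$ for $a\in\sigma$ and $x_a=0$ otherwise. The corresponding
factor of $\Q\otimes D$ is $\Q\oplus M_\sigma$, where $M_\sigma^2=0$ and
$M_\sigma$ is the quotient of $\Q^{14}$ by the span of
$$0,\qquad \tilde W_a,\qquad\text{or}\qquad
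(1+p\tilde\alpha_{ab})\tilde W_a+(1+p\tilde\alpha_{ba})\tilde W_b$$
respectively. By admissibility and the description of $G$, we get
$\dim\Q\otimes D\ge d_0=\dim D/pD$. Hence $D$ is free of rank $d_0$, that is, $p$
is regular in $D$.

It remains to remove the nilpotents. Choose a basis $m_1,m_2,\ldots$ of each
$M_\sigma$. For $s\in\Q$, define a new multiplication $\mu_s$ on $\Q\otimes D$ by
keeping the factors and their identities, and setting $m_i^2=sm_i$ and
$m_im_j=0$ for $i\ne j$. It is commutative and associative, it has the form
$\mu_0+s\mu'$, and for $s\ne0$ it defines an algebra isomorphic to $\Q^{d_0}$.
If $s$ is a large power of $p$, then $s\mu'$ maps $D\times D$ into $pD$. So
$D'=(D,\mu_s)$ is a $\Lambda$-order in $\Q^{d_0}$ with $D'/pD'=A_\alpha$. Being
integral over $\Lambda$, it is a subring of finite index in $\Lambda^{d_0}$. We
take $\cO=D'\cap\Z^{d_0}$.
\end{proof}

\section{Proof of Theorem \ref{local}}

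In this section $P$, $I$ and $G$ are taken over $K$, and $A=K\otimes A_\alpha$.
We begin with three facts from linear algebra.

\begin{lemma}\label{linalg}
Let $U\subset E$ be zero or a plane.

(1) If $w\ne0$ is rational, the intersection of the spaces $U+W$ over the planes
$W$ containing $w$ is $U+Kw$. If $w$ is any rational vector and $W_0$ is a plane,
the intersection of the spaces $U+Kw+W$ over the planes $W\ne W_0$ is $U+Kw$.

(2) Let $W$ be a plane and $f:W\to E/U$ a linear map such that $f(w)$ is a
multiple of the class of $w$ for each rational $w\in W$. Then $f$ is a scalar
multiple of the projection.

(3) Let $\mu:E\times E\to E/U$ be symmetric and bilinear. Suppose each plane $W$
carries a linear form $\gamma_W$ such that
$$\mu(w,v)\equiv\gamma_W(w)v\pmod{U+W}\qquad(w\in W,\ v\in E).$$
Then there is a linear form $\lambda$ on $E$ that restricts to every $\gamma_W$,
and $\mu(w,v)\equiv\lambda(w)v+\lambda(v)w\pmod U$.
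\end{lemma}

\begin{proof}
For (1) two planes suffice. In the first case take them spanned by $w,v$ and by
$w,v'$, with $v,v'$ independent modulo $U+Kw$. In the second case take two planes
that are independent modulo $U+Kw+W_0$.

In (2), the space $W\cap U$ is spanned by rational vectors, so $f$ vanishes on
it. This settles the case $W\cap U\ne0$. Otherwise compare $f(w)$, $f(w')$ and
$f(w+w')$ for a rational basis $w,w'$ of $W$.

For (3), let $w\in W\cap W'$. Taking $v\notin U+W+W'$ gives
$\gamma_W(w)=\gamma_{W'}(w)$. So the $\gamma_W$ define a function on $V$, which is
additive because any two vectors lie in a plane. Let $\lambda$ be its linear
extension to $E$. Subtracting $\lambda(w)v+\lambda(v)w$ from $\mu$, we may assume
all $\gamma_W$ vanish. By (1), $\mu(w,v)$ is then a multiple of the class of $w$
whenever $w$ is rational. In particular it vanishes for rational $w\in U$. For
rational $w\notin U$, symmetry gives $\mu(w,v)=0$ for all rational
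$v\notin U+Kw$, and these $v$ span $E$. Thus $\mu=0$.
\end{proof}

Fix a deformation $B$ of $A$. A {\it chart} is a $K$-algebra map $P\to B$ lifting
$P\to A$. Given a chart, we write polynomials for their images in $B$. The
standard monomials form a $K[[z]]$-basis of $B$, so as a module
$B=B_0\oplus B_1\oplus B_2\oplus B_3$ with $B_j=G_j[[z]]$. For $q\in I_2$ let
$r(q)\in zB$ be the image of $q+\tau(q)$, and let $r_j(q)$ be its component in
$B_j$.

\begin{defn}
A chart is {\it $m$-exact} if $z^m$ divides $r_0(q)$ and $r_1(q)$ for all
$q\in I_2$, and $z^m$ divides $r_2(q)$ for the relations $q=ww'$ and $q=x_aw$.
\end{defn}

Every chart is $1$-exact. Note that no condition is placed on $r_2(x_ax_c)$ or
on $r_3$. Our aim is to improve an $m$-exact chart to an $(m+1)$-exact one.

\begin{lemma}\label{high}
In an $m$-exact chart:

(1) forms of degree at least four lie in $z^mB$;

(2) cubic forms lie in $B_3+z^mB$;

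(3) the product of a linear form with $ww'$, or with $x_aw$ for $w\in W_a$, lies
in $z^mB$.
\end{lemma}

\begin{proof}
Work in $B/z^mB$, and let $J_j$ be the $K[[z]]$-span of the forms of degree at
least $j$. Each $q\in I_2$ equals $r_2(q)+r_3(q)-\tau(q)$, which lies in
$zJ_2+J_3$. Hence $J_j$ is spanned by the standard monomials of degree $j$
together with $zJ_j+J_{j+1}$. Since $z$ is nilpotent, $zJ_j$ may be omitted. The
generators are also nilpotent, so $J_j=0$ for large $j$. By descending induction
$J_j$ is spanned by the standard monomials of degree at least $j$. This gives
(1) and (2). The quadrics in (3) lie in $J_3$, so (3) follows from (1).
\end{proof}

From now on fix an $m$-exact chart with $m\ge1$. Let $\phi(q)\in G$ be the
coefficient of $z^m$ in $r(q)$, with components $\phi_j(q)\in G_j$.

\begin{rmk}\label{change}
Let $\partial$ be a derivation of $P$, and change the chart by replacing each
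generator $v$ by $v-z^m\partial v$. The new chart is $m$-exact. The standard
monomials change by multiples of $z^m$, which does not affect the coordinates of
an element of $zB$ modulo $z^{m+1}$. So the effect on $\phi(q)$ is to subtract
the class of $\partial(q+\tau(q))$ in $A$.

If $\partial$ sends the generators to constants, then $\phi_0$ is unchanged and
$\partial q$ is subtracted from $\phi_1(q)$. If $\partial$ sends them to linear
forms, then $\phi_0$ and $\phi_1$ are unchanged, and the class of $\partial q$ in
$G_2$ is subtracted from $\phi_2(q)$.
\end{rmk}

Let each of $u,v,v'$ be an element of $E$ or a variable $x_a$, and suppose that
$uv$ and $uv'$ lie in $I$. The syzygy $v'(uv)=v(uv')$ gives the identity
\begin{equation}\label{syz}
v'\,r(uv)-v\,r(uv')=v'\,\tau(uv)-v\,\tau(uv')
\end{equation}
in $B$. We examine it modulo $z^{m+1}$, using Lemma \ref{high}. On the left,
$r_3$ contributes nothing and $r_2$ contributes only to $B_3$, because both are
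divisible by $z$. On the right, each term is a product $qq'$ of two quadratic
monomials, where $q$ is a relation of one of the first two kinds. Since
$q=r(q)$ in $B$,
\begin{equation}\label{quartic}
qq'\equiv z^m\big(\phi_0(q)+\phi_1(q)\big)q'\pmod{z^{m+1}B}.
\end{equation}

\begin{lemma}\label{negative}
After changing the chart by multiples of $z^m$, we have $\phi_0=0$ and
$\phi_1(x_a^2)=t_ax_a$ for scalars $t_a$, and $\phi_1$ vanishes on all the other
relations in \eqref{rels}.
\end{lemma}

\begin{proof}
The $B_1$-component of \eqref{syz} gives $v'\phi_0(uv)=v\phi_0(uv')$. For each
relation $uv$ we can choose $v'$ independent of $v$, so $\phi_0=0$. By
\eqref{quartic} the right side of \eqref{syz} now lies in $B_3+z^{m+1}B$, and the
$B_2$-component gives
\begin{equation}\label{one}
v'\phi_1(uv)=v\,\phi_1(uv')\quad\text{in }G_2.
\end{equation}

Let $a,c,c'$ have the same color, with $c\ne c'$. Since
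$x_cG_1\cap x_{c'}G_1=0$, equation \eqref{one} gives $x_{c'}\phi_1(x_ax_c)=0$. So
$\phi_1(x_ax_c)$ involves no variable of the other color, and its component in
$E$ lies in $W_{c'}$ for all $c'\ne c$. Therefore
$$\phi_1(x_ax_c)=\sum_i s^i_{ac}x_i,$$
summed over the vertices $i$ of the color of $a$.

Next apply \eqref{one} to $w,w',w''\in E$. Choosing $w''\notin W_a+Kw'$ shows
that $x_a$ does not occur in $\phi_1(ww')$. Thus $\mu(w,w')=\phi_1(ww')$ lies in
$E$.

For $w\in W_a$ and all $w'\in E$ we have $w'\phi_1(x_aw)=x_a\mu(w,w')$. It follows
that
$$\phi_1(x_aw)=\gamma_a(w)x_a+\nu_a(w),$$
with $\nu_a(w)\in E$ and $\mu(w,w')\equiv\gamma_a(w)w'\pmod{W_a}$. The last
congruence shows that $\gamma_a$ depends only on $W_a$. By Lemma \ref{linalg}(3)
there is a linear form $\lambda$ on $E$ extending all $\gamma_a$, with
$\mu(w,w')=\lambda(w)w'+\lambda(w')w$.

Finally, for $w\in W_a$ and $c$ of the color of $a$, equation \eqref{one} reads
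$$x_c\,\nu_a(w)=\sum_i s^i_{ac}\,x_iw.$$
For $i\ne a$ we have $W_a\not\subset W_i$, so $s^i_{ac}=0$ unless $i\in\{a,c\}$.
Moreover $\nu_a(w)\equiv s^c_{ac}w\pmod{W_c}$. By parts (1) and (2) of Lemma
\ref{linalg}, $\nu_a$ is multiplication by a scalar $\lambda_a$, and then
$s^c_{ac}=\lambda_a$ for $c\ne a$.

Let $\partial$ be the derivation with $\partial w=\lambda(w)$ and
$\partial x_a=\lambda_a$. We have shown that $\phi_1(q)=\partial q$ for every
relation $q$ other than the squares $x_a^2$, and that $\phi_1(x_a^2)$ is a
multiple of $x_a$. Now apply Remark \ref{change}.
\end{proof}

\begin{lemma}\label{zero}
After a further change by multiples of $z^m$, which preserves $\phi_0$ and
$\phi_1$, we have
$$\phi_2(ww')=0,\qquad \phi_2(x_aw)=x_a\delta_a(w)\quad(w\in W_a)$$
for linear maps $\delta_a:W_a\to E/W_a$. The $t_a$ and $\delta_a$ satisfy the
Jacobi condition.
\end{lemma}

\begin{proof}
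Write
\begin{align*}
\phi_2(ww')&=\sum_bx_b\,\chi_b(w,w')+\sum_e\omega_e(w,w')\,x_e,\\
\phi_2(x_aw)&=\sum_cx_c\,\delta_{ca}(w)+\sum_e\psi_{ea}(w)\,x_e,
\end{align*}
where $\chi_b$ takes values in $E/W_b$, $\delta_{ca}$ takes values in $E/W_c$, and
$\omega_e,\psi_{ea}$ are scalar valued. We compare coefficients of $z^m$ in the
$B_3$-component of \eqref{syz}, for four choices of $(u,v,v')$. By
\eqref{quartic} and Lemma \ref{negative}, the right side vanishes modulo
$z^{m+1}$ in the first three.

{\it Case $(w,w',w'')$.} For each edge $e$ we get
$\omega_e(w,w')w''\equiv\omega_e(w,w'')w'$ modulo $W_e$. Taking
$w''\notin W_e+Kw'$ gives $\omega_e=0$.

{\it Case $(w,x_a,w')$ with $w\in W_a$.} We get $w'\phi_2(x_aw)=x_a\phi_2(ww')$.
Hence $\psi_{ea}=0$ if $a\notin e$, while for $e=\{a,b\}$
$$\chi_b(w,w')\equiv\psi_{ea}(w)w'\pmod{W_{ab}}.$$
Fix $b$. As $a$ runs over the vertices adjacent to $b$, the space $W_a$ runs
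over all planes. Lemma \ref{linalg}(3), with $U=W_b$, gives a linear form
$\lambda_b$ on $E$ that extends these $\psi_{ea}$ and satisfies
$\chi_b(w,w')\equiv\lambda_b(w)w'+\lambda_b(w')w$. Apply Remark \ref{change} with
$\partial w=\sum_b\lambda_b(w)x_b$ and $\partial x_a=0$. Now all $\chi_b$,
$\omega_e$ and $\psi_{ea}$ vanish.

{\it Case $(x_a,w,x_c)$ with $w\in W_a$, and $c\ne a$ of the color of $a$.} Here
$$z^mx_c\,\phi_2(x_aw)\equiv w\,r_2(x_ax_c)\pmod{z^{m+1}B}.$$
The element $r_2(x_ax_c)$ is a combination of the monomials $x_bw'$ and $x_e$ with
coefficients in $zK[[z]]$. By Lemma \ref{high}(3), $w\cdot x_bw'$ lies in $z^mB$,
and $w\cdot x_e$ is congruent modulo $z^mB$ to the element $x_ew$ of $G_3$. So if
$f_e$ is the coefficient of $x_e$, the right side is congruent to
$\sum_ef_e\,x_ew\in G_3[[z]]$. Taking $e=\{b,c\}$, with $b$ adjacent to $a$, gives
$$\delta_{ba}(w)\in(Kw+W_b+W_c)/W_b.$$
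This holds for every such $c$. By parts (1) and (2) of Lemma \ref{linalg},
$\delta_{ba}$ is a scalar multiple of the projection $W_a\to E/W_b$.

{\it Case $(w,x_a,x_b)$ with $\{a,b\}$ an edge and $w\in W_a\cap W_b$.} By
\eqref{quartic},
$$x_b\,\phi_2(x_aw)-x_a\,\phi_2(x_bw)=
x_ax_b\big(t_b\alpha_{ab}(w)-t_a\alpha_{ba}(w)\big)\quad\text{in }G_3.$$
The component at the edge $\{a,b\}$ is \eqref{jac}, with $\delta_a=\delta_{aa}$.
Now let $c\ne a$ have the color of $a$. The component at $\{b,c\}$ shows that
$\delta_{ca}(w)\in(W_b+W_c)/W_c$. For rational $w\in W_a$ this holds for every
plane $W_b$ containing $w$. By Lemma \ref{linalg} again, $\delta_{ca}$ is a scalar
multiple of the projection.

Thus for every $c\ne a$, of either color, $\delta_{ca}(w)\equiv\lambda_{ca}w$ for
a scalar $\lambda_{ca}$. Remark \ref{change}, with $\partial w=0$ and
$\partial x_a=\sum_{c\ne a}\lambda_{ca}x_c$, removes these terms. It does not alter
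$\phi_2(ww')$ or $\delta_{aa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take an $m$-exact chart and normalize it by Lemmas \ref{negative} and \ref{zero}.
By hypothesis all $t_a$ vanish and the $\delta_a$ are induced by an endomorphism
$T$ of $E$. Apply Remark \ref{change} with $\partial w=Tw$ and $\partial x_a=0$.
Then $\phi_0$, $\phi_1$, $\phi_2(ww')$ and $\phi_2(x_aw)$ are all zero, so the new
chart is $(m+1)$-exact. It agrees with the old one modulo $z^m$.

Starting from any chart, we obtain a convergent sequence of charts whose limit
is $m$-exact for every $m$. Let $N$ be the ideal of $B$ generated by $E$ and the
$x_a$ in this chart. Then $B=K[[z]]+N$, and $N^4=0$ by Lemma \ref{high}(1). The
sum is direct because $K[[z]]$ is reduced.
\end{proof}

\section{The Jacobi Condition}

We now construct $\alpha$. For each $v\in V$ choose a lift
$\tilde v\in\Lambda^{14}$, with $\tilde0=0$. For each plane $W$ choose a rank two
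direct summand $\tilde W$ lifting it. If $v\in W$ is rational, choose a lift
$v_W\in\tilde W$, and let
$$\kappa_W(v)\in V/W$$
be the class of $(v_W-\tilde v)/p$. It does not depend on the choice of $v_W$. We
write $v_a$ and $\kappa_a$ when $W=W_a$.

Fix a generator of each one dimensional subspace of $V$. Suppose $\{a,b\}$ is an
edge for which $W_a\cap W_b$ is one dimensional, with generator $v$. Choose a
vector $\eta_{ab}=\eta_{ba}\in V$. Since $v_a$ is part of a basis of $\tilde W_a$,
there is a linear map $\tilde\alpha_{ab}:\tilde W_a\to\Lambda^{14}$ with
$$(1+p\tilde\alpha_{ab})v_a=\tilde v+p\,\tilde\eta_{ab}.$$
Define $\tilde\alpha_{ba}$ in the same way. On all other edges put
$\tilde\alpha_{ab}=0$. Let $\alpha$ be the reduction modulo $p$.

\begin{lemma}\label{adm}
The family $\alpha$ is admissible. For $a,b,v$ as above,
\begin{equation}\label{alpha}
\alpha_{ab}(v)\equiv\eta_{ab}-\kappa_a(v)\pmod{W_a}.
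\end{equation}
For every edge $\{a,b\}$ and every rational $w\in W_a\cap W_b$,
\begin{equation}\label{diff}
\alpha_{ab}(w)-\alpha_{ba}(w)\equiv\kappa_b(w)-\kappa_a(w)\pmod{W_{ab}}.
\end{equation}
\end{lemma}

\begin{proof}
The modules $(1+p\tilde\alpha_{ab})\tilde W_a$ and
$(1+p\tilde\alpha_{ba})\tilde W_b$ have rank two. They are equal if $W_a=W_b$, and
they share a nonzero vector if $W_a\cap W_b$ is one dimensional. This proves
admissibility. Formula \eqref{alpha} restates the definition and gives
\eqref{diff} for $w=v$. The right side of \eqref{diff} is the class of
$(w_b-w_a)/p$, which is additive in $w$, so \eqref{diff} holds for all multiples
of $v$. On the remaining edges both sides are zero.
\end{proof}

The vectors $\eta_{ab}$ serve to force all the $t_a$ to be equal. A {\it square}
consists of two vertices $a,a'$ of one color and two vertices $b,b'$ of the
other, whose four planes are distinct and contain a common generator $v$. The
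four planes, together with representatives of the four classes $\kappa_c(v)$,
span a subspace $U\subset V$ of dimension at most $9$. Call the square {\it good}
if $\eta_{ab},\eta_{ab'},\eta_{a'b},\eta_{a'b'}$ are linearly independent modulo
$U$.

\begin{lemma}\label{ties}
The vectors $\eta_{ab}$ can be chosen so that $t_a$ is independent of $a$ in every
solution of the Jacobi condition.
\end{lemma}

\begin{proof}
Choose the $\eta_{ab}$ independently and uniformly at random. A given square
fails to be good with probability at most
$(p^9+p^{10}+p^{11}+p^{12})/p^{14}<1/2$. Fix distinct vertices $a,a'$ of one color
whose planes contain a common generator $v$. There are $(p^{13}-1)/(p-1)$ planes
containing $v$, so $a$ and $a'$ lie in at least $p^{11}$ squares with pairwise
disjoint sets of edges. The probability that none of them is good is at most
$2^{-p^{11}}$. There are at most $2p^{42}<2^{p^{11}}$ such pairs $a,a'$. Hence for
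some choice every such pair lies in a good square.

Given a solution and a good square, take the alternating sum of \eqref{jac} over
the four edges, with $w=v$. By \eqref{alpha} we find that
$$(t_b-t_a)\eta_{ab}-(t_{b'}-t_a)\eta_{ab'}-(t_b-t_{a'})\eta_{a'b}
+(t_{b'}-t_{a'})\eta_{a'b'}$$
lies in $U$. Therefore $t_a=t_b=t_{a'}=t_{b'}$. Any two planes are joined by a chain
in which consecutive planes have nonzero intersection, so all $t_a$ are equal.
\end{proof}

The common value of the $t_a$ is eliminated by the next lemma, a first order
form of the fact that projective geometry over $\F_p$ does not lift modulo
$p^2$. For $u,v\in V$ let $\varepsilon(u,v)\in V$ be the class of
$(\tilde u+\tilde v-\widetilde{u+v})/p$.

\begin{lemma}\label{staudt}
Let $t\in K$, and let $T:V\to E$ be a function with $T(0)=0$. Suppose that
$$C(u,v)=T(u)+T(v)-T(u+v)+t\,\varepsilon(u,v)$$
lies in $Ku+Kv$ whenever $u,v$ are independent. Then $t=0$, and there is a
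function $g:V\to K$ such that $v\mapsto T(v)+g(v)v$ is additive.
\end{lemma}

\begin{proof}
The function $C$ is symmetric, vanishes when an argument is zero, and satisfies
\begin{equation}\label{cocycle}
C(u,v)+C(u+v,w)=C(v,w)+C(u,v+w).
\end{equation}
For independent $u,v$ we may therefore define scalars $h$ by
$$C(u,v)=h(u,u+v)\,u+h(v,u+v)\,v.$$
Taking the coefficient of $u$ in \eqref{cocycle}, we get
$h(u,u')+h(u',u'')=h(u,u'')$ for all independent triples $u,u',u''$.

For nonzero $u,u'\in V$ put $H(u,u')=h(y,u')-h(y,u)$, where $y\in V$ is outside the
span of $u$ and $u'$. The value is unchanged if $y$ is replaced by a vector outside
the span of $u,u',y$. Comparing two choices with a third shows that it is
independent of $y$. Using a common $y$ gives $H(u,u')+H(u',u'')=H(u,u'')$, so
$H(u,u')=g(u')-g(u)$ for some function $g$. Put $g(0)=0$. Since $H=h$ on
independent pairs, replacing $T(v)$ by $T(v)+g(v)v$ makes $C$ vanish on all
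independent pairs.

Now take independent $u,w$. Both the $T$-terms and the $\varepsilon$-terms in the
following sum telescope, leaving
$$0=\sum_{j=0}^{p-1}C(u+jw,w)=p\,T(w)+tw=tw.$$
Thus $t=0$. If $v,w$ are dependent, then \eqref{cocycle} with $u$ outside their
span shows that $C(v,w)=0$ as well. So the modified $T$ is additive.
\end{proof}

\begin{thm}\label{exists}
With the $\eta_{ab}$ chosen as in Lemma \ref{ties}, the family $\alpha$ is
admissible and its Jacobi condition has only trivial solutions.
\end{thm}

\begin{proof}
Admissibility is part of Lemma \ref{adm}. Take a solution, and let $t$ be the
common value of the $t_a$. The edges with $W_a=W_b$ show that $\delta_a$ depends
only on the plane $W=W_a$, and we write it as $\delta_W$. By \eqref{jac} and
\eqref{diff}, for planes $W,W'$ containing a rational vector $w\ne0$,
$$\delta_W(w)+t\kappa_W(w)\equiv\delta_{W'}(w)+t\kappa_{W'}(w)\pmod{W+W'}.$$

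Regard the coset $\delta_W(w)+t\kappa_W(w)$ of $W$ as an affine line in $E/Kw$. As
$W$ varies, these lines have distinct directions and meet pairwise. Three
pairwise meeting lines with independent directions have a common point. So if
two of our lines meet at a point, every line whose direction is independent of
theirs passes through that point. Comparing a remaining line with one of the
first two and one of these shows that it does too. Hence there is a vector
$T(w)\in E$ with
$$T(w)\equiv\delta_W(w)+t\kappa_W(w)\pmod W\qquad\text{for all }W\ni w.$$

Put $T(0)=0$. Let $u,v\in V$ span a plane $W$. Using $u_W+v_W$ as the lift of $u+v$
in $\tilde W$, we find
$\kappa_W(u)+\kappa_W(v)-\kappa_W(u+v)\equiv-\varepsilon(u,v)$ modulo $W$. Since
$\delta_W$ is linear, $T$ satisfies the hypothesis of Lemma \ref{staudt}. Therefore
$t=0$, and the additive map $v\mapsto T(v)+g(v)v$ extends to an endomorphism of $E$
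that induces every $\delta_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorems \ref{exists}, \ref{lift} and \ref{local}. For the bound, the
number of planes is $L=(p^{14}-1)(p^{13}-1)/((p^2-1)(p-1))$, and $L+1\le3p^{24}$.
There are $(L+1)^2$ sets $\sigma$ in the proof of Theorem \ref{lift}, and each
contributes at most $15$ to $d_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilb}]
Let $K=\overline\F_p$, and let $n_0$ be the embedding dimension of the local
algebra $K\otimes\cO$. For $0\le i\le d/d_0$ put
$\cO_i=\cO^{\,i}\times\Z^{d-id_0}$. If $n\ge n_0$, we can embed
$Z_i=\mathrm{Spec}(K\otimes\cO_i)$ in $\mathbb A^n_K$. By Nakayama's lemma this
embedding lifts to an embedding of the base change of $\mathrm{Spec}\,\cO_i$ to
the Witt vectors of $K$. The generic fiber of the lift is \'etale, so $Z_i$ is a
point of $\cS^d_n$.

Let $Y_i$ be an irreducible component of the fiber that contains $Z_i$. On a dense
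open subset of $Y_i$ the number of points in the support is constant. Choose a
curve in $Y_i$ through $Z_i$ that meets this subset. Normalizing and completing
gives a deformation of $K\otimes\cO_i$, which is a product of deformations of its
local factors because idempotents lift. By Theorem \ref{main}, its geometric
generic fiber has exactly $i+(d-id_0)$ points. These numbers are distinct, and so
are the components $Y_i$.
\end{proof}

\section{Examples}

The first two examples show how freely the phenomenon can be placed.

\begin{ex}
Let $S$ be a finite set of primes and let $d$ be large. For each $p\in S$, the
product of the ring in Theorem \ref{main} with copies of $\Z$ is a subring of
$p$-power index in $\Z^d$ whose reduction modulo $p$ is not smoothable. Let $\cO$ be
the intersection of these subrings. Localizing at each prime $q$, we see that
$\cO/q\cO$ is smoothable if and only if $q\notin S$.
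\end{ex}

\begin{ex}
Let $F$ be a number field of degree $d\ge d_0$ in which $p$ splits completely. Its
ring of integers $\cO_F$ is dense in $\Z_p\otimes\cO_F\cong\Z_p^d$. With $\cO$ as in
Theorem \ref{main}, the preimage in $\cO_F$ of
$(\Z_p\otimes\cO)\times\Z_p^{d-d_0}$ is an order of $F$ whose reduction modulo $p$
is not smoothable.
\end{ex}

Smoothability can also be read from the multiplication tensor.

\begin{ex}
Bl\"aser and Lysikov \cite{BL} proved that, over an algebraically closed field,
the multiplication tensor of a $d$-dimensional unital algebra has the minimal
possible border rank $d$ if and only if the algebra is smoothable. The
multiplication tensor of the ring $\cO$ in Theorem \ref{main} is an integer tensor
of format $d_0\times d_0\times d_0$. It has rank $d_0$ over $\Q$, but border rank
greater than $d_0$ over $\overline\F_p$.
\end{ex}

The last example shows that the cubic terms carry the whole obstruction.

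\begin{ex}
The proof of Theorem \ref{lift} applies with $K[[z]]$ and $z$ in place of $\Lambda$
and $p$, with constant lifts of the planes and with $\alpha=0$. It shows that
$K\otimes G$ is smoothable. By Lemma \ref{basis}, $G$ is the associated graded
algebra of $A_\alpha$. So the algebra $\cO/p\cO$ of Theorem \ref{main} is a limit of
distinct points in mixed characteristic and has a smoothable tangent cone,
although it is not itself smoothable.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AZ} P. Achinger and M. Zdanowicz, \emph{Some elementary examples of
non-liftable varieties}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem{BL} M. Bl\"aser and V. Lysikov, \emph{On degeneration of tensors and
algebras}, 41st International Symposium on Mathematical Foundations of Computer
Science, LIPIcs \textbf{58} (2016).

\bibitem{BJ} J. Buczy\'nski and J. Jelisiejew, \emph{Finite schemes and secant
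varieties over arbitrary characteristic}, Differential Geom. Appl. \textbf{55}
(2017).

\bibitem{CEVV} D. Cartwright, D. Erman, M. Velasco and B. Viray, \emph{Hilbert
schemes of 8 points}, Algebra Number Theory \textbf{3} (2009).

\bibitem{CS} T. Cassidy and B. Shelton, \emph{PBW-deformation theory and regular
central extensions}, J. Reine Angew. Math. \textbf{610} (2007).

\bibitem{DF} J. D. Donald and F. J. Flanigan, \emph{A deformation-theoretic
version of Maschke's theorem for modular group algebras: the commutative case},
J. Algebra \textbf{29} (1974).

\bibitem{ES} T. Ekedahl and R. Skjelnes, \emph{Recovering the good component of
the Hilbert scheme}, Ann. of Math. (2) \textbf{179} (2014).

\bibitem{E} D. Erman, \emph{Murphy's law for Hilbert function strata in the
Hilbert scheme of points}, Math. Res. Lett. \textbf{19} (2012).

\bibitem{F} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer.
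J. Math. \textbf{90} (1968).

\bibitem{I} A. Iarrobino, \emph{Reducibility of the families of $0$-dimensional
schemes on a variety}, Invent. Math. \textbf{15} (1972).

\bibitem{IE} A. Iarrobino and J. Emsalem, \emph{Some zero-dimensional generic
singularities; finite algebras having small tangent space}, Compositio Math.
\textbf{36} (1978).

\bibitem{J1} J. Jelisiejew, \emph{Elementary components of Hilbert schemes of
points}, J. Lond. Math. Soc. (2) \textbf{100} (2019).

\bibitem{J2} J. Jelisiejew, \emph{Pathologies on the Hilbert scheme of points},
Invent. Math. \textbf{220} (2020).

\bibitem{V} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved
deformation spaces}, Invent. Math. \textbf{164} (2006).

\end{thebibliography}

\end{document}
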